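# Inverse Transport Theory in an Unknown Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the reconstruction of a time-dependent geometry from the light scattered by a medium that fills it. Photons obey a linear transport equation on a globally hyperbolic spacetime of dimension $n+1\ge3$, with unknown attenuation and an unknown positive scattering kernel. They are emitted near one world line and detected near another. By splitting the measurement operator into singular components, we show that it determines the conformal structure of the whole causal diamond spanned by the two world lines. Conjugate points and arbitrary time dependence are allowed, and scattering need not be small. For Compton scattering, we also recover the metric itself and the velocity of the medium. For static media, sources and detectors in two arbitrarily small open sets determine a complete Riemannian manifold, its attenuation and its Henyey–Greenstein kernel.

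## 1. Introduction

Light travels along the null geodesics of a Lorentzian metric. The metric may describe a gravitational field, or a material whose refractive index varies in space and time. When the medium also scatters, the density of photons obeys a linear transport equation. Inverse transport theory usually takes the rays as known and looks for the attenuation and scattering coefficients; see [1, 6] and, for a Riemannian setting, [15]. We are interested here in the rays themselves.

When the geometry does not depend on time, the basic result is due to Kurylev, Lassas and Uhlmann [11]. They showed that once-broken geodesics, observed on the whole boundary, determine a compact Riemannian manifold of dimension at least three. They applied this to transport with a positive scattering kernel. Simple surfaces are treated in [9], and a class of Finsler manifolds in [7].

For time-dependent geometries, the general results rely on nonlinearity. A causal diamond is determined by local measurements for nonlinear wave equations [12], including with separated sources and receivers [8], and for the nonlinear Boltzmann equation [3]. In these works, several signals are made to interact, which creates a point source inside the diamond. This is not possible for a linear equation. For the linear wave equation, see [16] for uniqueness under geometric restrictions and [17] for counterexamples. The closest result for transport is that of Larsson [13]. He proved that once-broken light rays at the boundary determine a conformal structure, provided that there are no conjugate points and that light rays never refocus.

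This leaves open whether the *linear* transport equation determines a general time-dependent geometry. We show that it does. We assume nothing about conjugate points or refocusing, and we use only measurements near two world lines, which may be disjoint.

Our starting point is the method used by Bal, Jollivet and Jugnon [2] for internal measurements in photoacoustics, which goes back to Choulli and Stefanov [6]. The kernel of the measurement operator is split into ballistic, single scattering and multiple scattering parts, and these are told apart by their singularities. Here the singular part reveals which emitted rays meet which detected rays. It does not reveal where they meet, and they may meet many times. The main work is to recover the events from this relation. We prove that if every ray of one wave front meets every ray of another, then open parts of the two fronts have a common focus. A causality argument then selects the correct focus.

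Several ingredients are borrowed. Focusing families of geodesics appear in [11]. Wave fronts are the Legendrian families in the space of light rays studied by Low [14]. The use of arrival times as coordinates with null gradients comes from [12]. A mass scale is used to fix a conformal factor, in a different way, in [10].

Section 2 describes the model and states the results. The decomposition of the measurement operator is proved in section 3, and the uniqueness theorems in section 4. We do not prove stability estimates, and we recover the attenuation and the scattering kernel only in the static case.

## 2. Model and main results

### 2.1. Transport in a spacetime

Let $(\mathcal M,g)$ be a smooth, connected, globally hyperbolic spacetime of dimension $n+1$, with $n\ge2$ and signature $(-,+,\dots,+)$. We write $\le$ and $\ll$ for the causal and chronological relations, and $J^\pm$ and $I^\pm$ for the corresponding futures and pasts. We fix a smooth function $t:\mathcal M\to\mathbb R$, onto and increasing to the future, whose gradient is timelike and whose level sets are Cauchy hypersurfaces [5]. A *ray* is an inextendible null geodesic, parametrized by $t\in\mathbb R$.

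Let $L\mathcal M$ be the bundle of future null directions. It has dimension $2n$. Its fibres $L_q$ are $(n-1)$-spheres, on which we fix a smooth positive density $dv$. A *momentum* is a covector $p=g(\omega,\cdot)$ with $\omega\neq0$ null and future directed, and $[p]\in L\mathcal M$ denotes the direction of $\omega$. The momenta form a bundle $\mathcal N$. We write $\pi$ for the projections onto $\mathcal M$.

Let $\varphi_s$ be the geodesic flow on $\mathcal N$, reparametrized so that $t$ increases at unit rate, and let $X$ be its generator. This flow depends only on $t$ and on the conformal class of $g$. It induces a flow on $L\mathcal M$, still denoted by $\varphi_s$.

The distribution of photons is a measure $u$ on $\mathcal N$ that solves
$$
\operatorname{div}(uX)+\sigma u=Ku+\phi ,\tag{2.1}
$$
where $\phi$ is the source and
$$
\langle Ku,\psi\rangle=\int_{\mathcal N}\int_{L_{\pi p'}}k(p',v)\,\psi\big(P(p',v)\big)\,dv\,du(p').
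$$
Here $\sigma$ is the total attenuation, $k(p',v)$ is the rate of scattering into the direction $v$, and $P(p',v)$ is the momentum after scattering, so that $[P(p',v)]=v$. Throughout the paper, $\sigma$, $k$ and $P$ are continuous, $\sigma\ge0$, $k>0$, and $k$ is bounded above each compact subset of $\mathcal M$.

Define
$$
E(p,s)=\exp\Big(-\int_0^s\sigma(\varphi_rp)\,dr\Big),\qquad G\nu=\int_0^\infty(\varphi_s)_*\big(E(\cdot,s)\nu\big)\,ds .
$$
The retarded solution of (2.1) is $u=\sum_{m\ge0}(GK)^mG\phi$.

### 2.2. Inverse transport with local measurements

Sources are placed in an open set $U_-$ and detectors in an open set $U_+$. The *albedo operator* is
$$
A\phi=u|_{\mathcal NU_+},
$$
where $\phi$ ranges over the smooth, compactly supported densities on $\mathcal NU_-$. For a measure $\nu$ on $\mathcal N$, let $\nu^\circ$ be its image under $p\mapsto[p]$. The operator $A^\circ\phi=(A\phi)^\circ$ describes detectors that resolve direction but not energy.

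A tilde marks the objects attached to a second spacetime and medium of the same dimension. We assume that both spacetimes contain $U_-\cup U_+$ and induce the same conformal class and time orientation there. The operators $A$ and $\tilde A$ then act between the same spaces.

Let $\mu_\pm:[0,1]\to U_\pm$ be smooth, future directed, timelike curves. Put $a=\mu_-(0)$ and $b=\mu_+(1)$. We assume that, in both spacetimes,
$$
\mu_-(1)\notin I^-(b),\qquad \mu_+(0)\notin I^+(a).\tag{2.2}
$$
This says that the sources do not stop too early and the detectors do not start too late. It is essentially the condition of [8]. It holds when $\mu_-=\mu_+$, and also when the two curves span the same interval of $t$. The region to be reconstructed is the causal diamond
$$
D=I^+(a)\cap I^-(b).
$$

### 2.3. Decomposition of the albedo operator

For $p\in\mathcal N$, let $\alpha_m(p)=(GK)^mG\delta_p$. This measure accounts for the photons that are emitted with momentum $p$ and scatter exactly $m$ times. For $\xi\in L\mathcal M$, define
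$$
\Lambda_\xi=\{(s,v,r):\ s,r\ge0,\ v\in L_{\pi\varphi_s\xi}\},\qquad F_\xi(s,v,r)=\varphi_rv,\qquad S(\xi)=F_\xi(\Lambda_\xi).
$$
Thus $S(\xi)$ is the set of directions reached from $\xi$ along a ray broken at most once.

**Theorem 2.1.** *The measure $\alpha(p)=\sum_m\alpha_m(p)$ has finite mass above compact subsets of $\mathcal M$ and depends weakly continuously on $p$. Moreover:*

*(i) The set $S([p])$ is closed, has Lebesgue measure zero, and is the support of $\alpha_0^\circ(p)+\alpha_1^\circ(p)$.*

*(ii) The measure $\sum_{m\ge2}\alpha_m^\circ(p)$ is absolutely continuous on $L\mathcal M$.*

Theorem 2.1 is proved in section 3.

Since $u=\int\alpha(p)\,d\phi(p)$, continuity shows that $A$ determines $\alpha(p)$ above $U_+$ for every $p\in\mathcal NU_-$. Likewise, $A^\circ$ determines $\alpha^\circ(p)$ there. By taking the support of the singular part of $\alpha^\circ(p)$, we find that $A^\circ$ determines the *broken ray relation*
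$$
R=\{(\xi,\eta)\in LU_-\times LU_+:\ \eta\in S(\xi)\}.\tag{2.3}
$$

### 2.4. Reconstruction of the conformal structure

Our main result is the following.

**Theorem 2.2.** *Assume (2.2). Suppose that $A^\circ=\tilde A^\circ$, or only that $R=\tilde R$. Then there is a conformal diffeomorphism $\Phi:D\to\tilde D$ that preserves time orientation and is the identity near $D\cap\mu_-([0,1])$ and near $D\cap\mu_+([0,1])$.*

Theorem 2.2 is proved in section 4.1.

Equation (2.1) involves only the conformal class of $g$, so the conformal factor cannot be found unless the coefficients are tied to $g$. The data do not depend on the medium outside $J^+(U_-)\cap J^-(U_+)$, and the sets $U_\pm$ may be arbitrarily thin neighborhoods of the curves. In this sense the region $D$ is optimal.

Some scattering is also necessary. Let $k=0$ and let $U_-=U_+$ be a straight round tube in Minkowski space. Photons that leave the tube never return, and this remains true after a small compactly supported change of the metric away from the tube.

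### 2.5. Application to Compton scattering

Suppose that the medium consists of particles of unit mass with a future directed velocity field $w$, where $g(w,w)=-1$. In a collision, the recoil momentum $g(w,\cdot)+p'-p$ must again have unit mass. The outgoing momentum $p=P(p',v)$ is therefore given by Compton's law
$$
p'(w)-p(w)=g^{-1}(p,p').\tag{2.4}
$$
The coefficients $\sigma$ and $k$ remain arbitrary and unknown. For $n=3$, the Klein–Nishina kernel with a positive electron density is an example.

**Theorem 2.3.** *Assume (2.2), and let both media obey (2.4). If $A=\tilde A$, then the map $\Phi$ of Theorem 2.2 is an isometry and $\Phi_*w=\tilde w$ on $\tilde D$.*

Theorem 2.3 is proved in section 4.2. It recovers the metric in the diamond, as [3] does, but from a linear equation.

### 2.6. Static media and Henyey–Greenstein kernels

Let $(M,h)$ be a complete connected Riemannian manifold without boundary, of dimension $n\ge2$. Take $\mathcal M=\mathbb R\times M$ and $g=-dt^2+h$, and suppose that scattering preserves the energy $-p(\partial_t)$. We consider coefficients for which (2.1), integrated over energy, reads
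$$
\partial_tu+X_hu+\sigma(x)u=\int_{S_xM}k(x,v'\cdot v)\,u(t,x,v')\,dv'+\phi .\tag{2.5}
$$
Here $X_h$ generates the geodesic flow on the unit sphere bundle $SM$. We assume that $\sigma\in C^\infty(M)$ and $0<k\in C^\infty(M\times[-1,1])$.

Let $U_\pm=\mathbb R\times\Omega_\pm$, where $\Omega_\pm$ are nonempty connected open sets, common to $M$ and $\tilde M$, on which $h=\tilde h$. Then $A^\circ$ is the map that sends a source above $\Omega_-$ to the solution of (2.5) above $\Omega_+$.

**Theorem 2.4.** *If $A^\circ=\tilde A^\circ$, there is an isometry $\Psi:M\to\tilde M$, equal to the identity on $\Omega_-\cup\Omega_+$, such that $\sigma=\tilde\sigma\circ\Psi$. For every $x\in M$, the functions $k(x,\cdot)$ and $\tilde k(\Psi(x),\cdot)$ agree on a nonempty open interval. If both are analytic on $(-1,1)$, they agree everywhere.*

Theorem 2.4 is proved in section 4.2. It applies to the Henyey–Greenstein kernel
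$$
k(x,\lambda)=\frac{\sigma_s(x)}{|\mathbb S^{n-1}|}\,\frac{1-\kappa(x)^2}{\big(1+\kappa(x)^2-2\kappa(x)\lambda\big)^{n/2}},\qquad \sigma_s>0,\quad|\kappa|<1 .
$$
Hence $h$, $\sigma$, $\sigma_s$ and the anisotropy coefficient $\kappa$ are all determined on $M$, however small and far apart $\Omega_-$ and $\Omega_+$ may be.

## 3. Transport equation and singular components

We use the following standard facts on globally hyperbolic spacetimes [4, 18], together with their time reversals.

**(C1)** The relation $\ll$ is open, and $\le$ is a closed partial order. Each of $x\le y\ll z$ and $x\ll y\le z$ implies $x\ll z$. We have $\partial J^+(q)=J^+(q)\setminus I^+(q)$. The set $J^+(C)\cap J^-(C')$ is compact when $C$ and $C'$ are.

**(C2)** If $x\in\partial J^+(q)$ and $x\ne q$, then every causal curve from $q$ to $x$ is a segment of a ray. In particular it has no corner. It contains no point conjugate to $q$ before $x$.

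**(C3)** Sufficiently short future directed ray segments issued from $q$ lie in $\partial J^+(q)$. The points conjugate to $q$ along a ray are isolated.

We also use the first variation formula in the following form. If $Y$ is the variation field of a family of affinely parametrized null geodesics $\beta$, then
$$
g(Y,\dot\beta)\ \text{is constant along }\beta .\tag{3.1}
$$
Finally, two distinct null directions at a point are never orthogonal.

The decomposition rests on one lemma. We state it, deduce Theorem 2.1, and then prove it.

**Lemma 3.1.** *The map $\pi\circ F_\xi:\Lambda_\xi\to\mathcal M$ is a local diffeomorphism outside a closed set of measure zero.*

**Proof of Theorem 2.1.** Let $p$ lie above a compact set $C$, and let the bounded function $\psi$ be supported above a compact set $C'$. The broken rays that contribute to $\langle\alpha_m(p),\psi\rangle$ lie in the compact set $J^+(C)\cap J^-(C')$. On this set, $\int k\,dv\le c$ and $t$ varies by at most some $T$. The $m+1$ flight times thus range over a simplex, and
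$$
|\langle\alpha_m(p),\psi\rangle|\le \frac{c^mT^{m+1}}{(m+1)!}\,\|\psi\|_\infty .
$$
If $\psi$ is continuous, each term is continuous in $p$. This proves the first assertion.

Put $\xi=[p]$. The measure $\alpha_1(p)$ is the image of $\rho\,ds\,dv\,dr$ under the map
$$
\Lambda_\xi\ni(s,v,r)\mapsto\varphi_rP(\varphi_sp,v),\tag{3.2}
$$
where
$$
\rho(s,v,r)=E(p,s)\,k(\varphi_sp,v)\,E\big(P(\varphi_sp,v),r\big)>0 .\tag{3.3}
$$
Both (3.2) and $F_\xi$ are proper, because $t$ takes the value $t(\pi\xi)+s+r$ at the image point. Hence $S(\xi)$ is closed and is the support of $\alpha_1^\circ(p)$. It contains the forward orbit of $\xi$, which carries $\alpha_0^\circ(p)$. It has measure zero because $F_\xi$ is smooth and
$$
\dim\Lambda_\xi=n+1<2n=\dim L\mathcal M .
$$
This proves (i).

By Lemma 3.1, $\pi_*\alpha_1(p)$ is absolutely continuous on $\mathcal M$. Suppose that $\pi_*\alpha_m(p)$ is absolutely continuous. Above a compact set, $(K\alpha_m)^\circ$ is bounded by a multiple of $dv\otimes\pi_*\alpha_m$, so it is absolutely continuous on $L\mathcal M$. Moreover,
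$$
\alpha_{m+1}^\circ\le\int_0^\infty(\varphi_s)_*(K\alpha_m)^\circ\,ds,
$$
and the flow preserves sets of measure zero. Thus $\alpha_{m+1}^\circ$ and $\pi_*\alpha_{m+1}$ are absolutely continuous. Induction proves (ii). $\square$

**Proof of Lemma 3.1.** Put $\gamma(s)=\pi\varphi_s\xi$. For $s,r>0$, the map can be written as $(s,\omega)\mapsto\exp_{\gamma(s)}\omega$, where $\omega$ is a future null vector at $\gamma(s)$. Let $\beta(\lambda)=\exp_{\gamma(s)}(\lambda\omega)$. Suppose that $\omega$ is not parallel to $\dot\gamma(s)$ and that $\beta(1)$ is not conjugate to $\beta(0)$.

Variations of $\omega$ in the null cone then span an $n$-dimensional space, which equals $\dot\beta(1)^\perp$ by (3.1). A variation of $s$ gives a field $Y$ with
$$
g\big(Y(1),\dot\beta(1)\big)=g(\dot\gamma(s),\omega)\neq0 .
$$
The differential is therefore onto. By (C3) and Fubini's theorem, the excluded parameters form a set of measure zero. $\square$

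## 4. Derivation of the uniqueness results

### 4.1. Reconstruction from broken rays

A *front* is a smooth map $z\mapsto\eta(z)\in L\mathcal M$, defined on an open subset of $\mathbb R^n$, such that
$$
g\big(\partial_{z_j}\pi\eta(z),\eta(z)\big)=0,\qquad j=1,\dots,n .
$$
Constant maps are fronts. The condition involves only the conformal class at the base points. A front based in $U_-$ or $U_+$ is therefore a front in both spacetimes.

Let $\beta_z$ be the ray of $\eta(z)$. A change of parameter adds a multiple of $\dot\beta_z$ to a variation field, so (3.1) gives
$$
g\big(\partial_{z_j}\beta_z(\tau),\dot\beta_z(\tau)\big)=0\qquad\text{for all }\tau\in\mathbb R .\tag{4.1}
$$
This identity remains valid at caustics.

**Lemma 4.1.** *Let $\xi(y)$, $y\in Y$, and $\eta(z)$, $z\in Z$, be fronts with rays $\gamma_y$ and $\beta_z$. Suppose that $\eta(z)\in S(\xi(y))$ for all $(y,z)$, and that $\gamma_y\ne\beta_z$ for some $(y,z)$. Then there are a point $q'$ and nonempty open sets $Y'\subset Y$ and $Z'\subset Z$ such that*
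$$
q'\in\gamma_y\cap\beta_z,\qquad \pi\xi(y)\le q'\le\pi\eta(z),\qquad\text{for all }(y,z)\in Y'\times Z'.
$$

The front condition cannot be dropped. In Minkowski space of dimension three, the hyperboloid $|x|^2-t^2=1$ is ruled by two families of rays. Each ray of one family meets all but one ray of the other, and yet there is no focus.

We next introduce arrival times. For $0<\varepsilon<1/2$, put $a_\varepsilon=\mu_-(\varepsilon)$ and $b_\varepsilon=\mu_+(1-\varepsilon)$, and define
$$
D_\varepsilon=I^+(a_\varepsilon)\cap I^-(b_\varepsilon),\qquad C_\varepsilon=J^+(a_\varepsilon)\cap J^-(b_\varepsilon).
$$
The sets $C_\varepsilon$ are compact, and the sets $D_\varepsilon$ increase to $D$ as $\varepsilon\to0$.

Extend the curves to embeddings $\mu_\pm(s,y)$ of $[0,1]\times B$ into $U_\pm$, timelike in $s$, where $B$ is a ball centered at $0\in\mathbb R^n$ and $\mu_\pm(s,0)=\mu_\pm(s)$. By (2.2) and (C1), we may shrink $B$, depending on $\varepsilon$, so that in both spacetimes and for all $y\in B$,
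$$
\mu_-(0,y)\ll a_\varepsilon,\quad \mu_-(1,y)\notin J^-(b_\varepsilon),\quad b_\varepsilon\ll\mu_+(1,y),\quad\mu_+(0,y)\notin J^+(a_\varepsilon).
$$
On a neighborhood of $C_\varepsilon\times B$, we can then define functions with values in $(0,1)$ by
$$
f_-(q,y)=\max\{s:\mu_-(s,y)\le q\},\qquad f_+(q,z)=\min\{s:q\le\mu_+(s,z)\}.
$$
By (C1), the point
$$
x_\pm(q,y)=\mu_\pm\big(f_\pm(q,y),y\big)
$$
is the only point of the curve $\mu_\pm(\cdot,y)$ that lies on $\partial J^\pm(q)$. The functions $f_\pm$ are bounded and have closed graphs, so they are continuous.

We call $z$ *regular* for $q$ if $x_+(q,z)\ne q$, exactly one ray joins $q$ to $x_+(q,z)$, and these two points are not conjugate along it. We write $v_+(q,z)$ for the direction of this ray at $q$, and $\eta(q,z)$ for its direction at $x_+(q,z)$. Reversing time, we define regular indices $y$ for $x_-$, with directions $v_-(q,y)$ at $q$ and $\xi(q,y)$ at $x_-(q,y)$. Each of the next three lemmas has a time-reversed version.

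**Lemma 4.2.** *For $q\in C_\varepsilon$, the regular indices form an open dense subset of $B$. Let $z_0$ be one of them.*

*(a) For $(q',z)$ near $(q,z_0)$, the index $z$ is regular for $q'$, and $f_+$, $v_+$ and $\eta$ are smooth. Every ray segment close to the one from $q$ to $x_+(q,z_0)$ runs from $q'$ to $x_+(q',z)$ for such a pair.*

*(b) Near $z_0$, the map $z\mapsto\eta(q,z)$ is a front, and $z\mapsto v_+(q,z)\in L_q$ is a submersion.*

*(c) The covector $d_qf_+(q,z_0)$ is a multiple of $g(v_+(q,z_0),\cdot)$, and it is positive on future timelike vectors.*

For $z$ in any nonempty open set, the points $x_+(q,z)$ fill a hypersurface of dimension $n\ge2$. They cannot all lie on a single ray, in either spacetime. This ensures the condition $\gamma_y\neq\beta_z$ whenever we apply Lemma 4.1 below.

**Lemma 4.3.** *Let $q\in C_\varepsilon$.*

*(a) Let $Z$ be a nonempty open set of regular indices for $q$. If $q'$ lies on the ray of $\eta(q,z)$ and $q'\le x_+(q,z)$ for all $z\in Z$, then $q'\le q$.*

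*(b) If $q'\in C_\varepsilon$ and $f_+(q',\cdot)=f_+(q,\cdot)$ on a nonempty open set, then $q'=q$.*

**Lemma 4.4.** *Assume that $R=\tilde R$. Let $q\in D_\varepsilon$ and $\tilde q\in\tilde D_\varepsilon$, and let $Z$ be a nonempty open set of regular indices for $q$. Suppose that for all $z\in Z$, the ray of $\eta(q,z)$ in $\tilde{\mathcal M}$ passes through $\tilde q$, with $\tilde q\le x_+(q,z)$. Then*
$$
\tilde f_-(\tilde q,y)\le f_-(q,y)\qquad\text{for all }y\in B .
$$

We first prove Theorem 2.2 and then the four lemmas.

**Proof of Theorem 2.2.** By (2.3), we may assume that $R=\tilde R$. Fix $\varepsilon$. We claim that for each $q\in D_\varepsilon$ there is $\tilde q\in\tilde D_\varepsilon$ such that
$$
\tilde f_\pm(\tilde q,\cdot)=f_\pm(q,\cdot)\quad\text{on }B .\tag{4.2}
$$

We have $f_-(q,0)>\varepsilon$ and $f_+(q,0)<1-\varepsilon$. We can therefore choose nonempty open sets $Y$ and $Z$ of regular indices, close to $0$, such that $a_\varepsilon\ll x_-(q,y)$ and $x_+(q,z)\ll b_\varepsilon$ in both spacetimes. All the pairs $(\xi(q,y),\eta(q,z))$ belong to $R$, and hence to $\tilde R$.

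Apply Lemma 4.1 in $\tilde{\mathcal M}$. After shrinking $Y$ and $Z$, we obtain a point $\tilde q$ that lies on all the rays of both fronts in $\tilde{\mathcal M}$, with
$$
a_\varepsilon\ll x_-(q,y)\le\tilde q\le x_+(q,z)\ll b_\varepsilon .
$$
It follows that $\tilde q\in\tilde D_\varepsilon$, and that
$$
\tilde f_-(\tilde q,\cdot)\ge f_-(q,\cdot)\ \text{ on }Y,\qquad \tilde f_+(\tilde q,\cdot)\le f_+(q,\cdot)\ \text{ on }Z .
$$
On the other hand, Lemma 4.4 and its time reversal give
$$
\tilde f_-(\tilde q,\cdot)\le f_-(q,\cdot),\qquad\tilde f_+(\tilde q,\cdot)\ge f_+(q,\cdot)\qquad\text{on }B.\tag{4.3}
$$
Thus equality holds on $Y$ and on $Z$, respectively.

Shrink these two sets again so that their elements are also regular for $\tilde q$. By uniqueness of the connecting rays, $\tilde\xi(\tilde q,y)=\xi(q,y)$ and $\tilde\eta(\tilde q,z)=\eta(q,z)$. Lemma 4.4 now applies with the two spacetimes exchanged, and it reverses the inequalities (4.3). This proves (4.2).

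By Lemma 4.3(b), the point $\tilde q$ is unique, and we denote it by $\Phi(q)$. By symmetry, $\Phi:D_\varepsilon\to\tilde D_\varepsilon$ is a bijection. If $q_j\to q$ in $D_\varepsilon$, then every limit point of $\Phi(q_j)$ in the compact set $\tilde C_\varepsilon$ satisfies (4.2). It equals $\Phi(q)$ by Lemma 4.3(b). Hence $\Phi$ is continuous.

We now prove that $\Phi$ is smooth and conformal. Fix $q$, and let $Z$ be a nonempty open set of indices that are regular for both $q$ and $\Phi(q)$. By Lemma 4.2(b,c), the covectors $d\tilde f_+(\cdot,z)$ at $\Phi(q)$, for $z\in Z$, have directions that fill an open subset of the null directions. They therefore span the cotangent space. Choose $z_0,\dots,z_n$ so that the functions $\tilde f_+(\cdot,z_i)$ are coordinates near $\Phi(q)$. In these coordinates, $\Phi$ is given by the smooth functions $f_+(\cdot,z_i)$. The same argument applies to $\Phi^{-1}$, so $\Phi$ is a diffeomorphism.

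By (4.2), we have $\Phi^*d\tilde f_+(\cdot,z)=df_+(\cdot,z)$. The quadratic form $(\Phi^*\tilde g)^{-1}$ at $q$ thus vanishes on an open set of null directions of $g^{-1}$. These directions form a connected sphere, so it vanishes on all of them by analyticity. It is therefore a multiple of $g^{-1}$. The factor is positive because both forms have signature $(-,+,\dots,+)$ with $n\ge2$. Time orientation is preserved by Lemma 4.2(c).

Next, let $q\in D_\varepsilon$ belong to the open tube $\mu_+((0,1)\times B)$. By (4.2), the sets $\partial J^+(q)$ and $\partial\tilde J^+(\Phi(q))$ have the same points in this tube. Take two short ray segments in the tube that leave $q$ in different future directions. By (C3), they lie in $\partial J^+(q)$, and hence in $\partial\tilde J^+(\Phi(q))$. If $\Phi(q)\ne q$, a causal curve from $\Phi(q)$ to $q$, followed by one of the two segments, has a corner. This contradicts (C2). Thus $\Phi(q)=q$. The tube around $\mu_-$ is treated in the same way.

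Finally, Lemma 4.3(b) shows that the maps obtained for different $\varepsilon$ extend one another. Together they define the required map $D\to\tilde D$. $\square$

**Proof of Lemma 4.1.** The set $O$ of pairs $(y,z)$ with $\gamma_y\neq\beta_z$ is open and nonempty. For each pair in $O$, choose $\tau=\tau_*(y,z)$ such that
$$
\gamma_y(\tau)=\beta_z(\tau),\qquad t(\pi\xi(y))\le\tau\le t(\pi\eta(z)).\tag{4.4}
$$
No regularity of $\tau_*$ is needed.

At any solution of $\gamma_y(\tau)=\beta_z(\tau)$ above $O$, the two velocities differ. In a chart, some component of $\gamma_y(\tau)-\beta_z(\tau)$ thus has a nonzero derivative in $\tau$. By the implicit function theorem, the solution set is locally contained in the graph of a smooth function of $(y,z)$. Countably many such graphs $\tau=\tau_j(y,z)$ cover it.

The sets $\{\tau_*=\tau_j\}$ cover $O$. By Baire's theorem, one of them is dense in a product of open balls $Y'\times Z'\subset O$ on which $\tau_j$ is defined. By continuity, (4.4) holds with $\tau=\tau_j(y,z)$ on all of $Y'\times Z'$.

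Differentiate the equality in (4.4) with respect to $z$ and pair the result with $\dot\beta_z$. Then differentiate it with respect to $y$ and pair the result with $\dot\gamma_y$. Since both velocities are null, (4.1) gives
$$
g(\dot\gamma_y,\dot\beta_z)\,\partial_z\tau_j=0,\qquad g(\dot\gamma_y,\dot\beta_z)\,\partial_y\tau_j=0 .
$$
The first factor does not vanish, so $\tau_j$ is a constant. The point $\gamma_y(\tau_j)=\beta_z(\tau_j)$ then depends on neither $y$ nor $z$. This is the point $q'$. $\square$

**Proof of Lemma 4.2.** At most one index satisfies $x_+(q,z)=q$. Let $x=x_+(q,z)\neq q$, and let $x'$ lie strictly between $q$ and $x$ on a ray that joins them. Then $x'\in\partial J^+(q)$. By (C2), $x'$ is not conjugate to $q$, and no second ray joins $q$ to $x'$. If $x'$ is close to $x$, it lies in the tube, so $x'=x_+(q,z')$ with $z'$ close to $z$. The regular indices are therefore dense.

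Let $z_0$ be regular and write $x_0=x_+(q,z_0)=\exp_q\omega_0$, with $\omega_0$ null. For $(q',x)$ near $(q,x_0)$, there is a unique vector $W(q',x)$ near $\omega_0$ such that $\exp_{q'}W=x$, and it is smooth.

Suppose that $(q_j,z_j)\to(q,z_0)$, and choose rays that join $q_j$ to $x_+(q_j,z_j)$. Any limit of their initial directions gives a ray that joins $q$ to $x_0$, so it is the direction of $\omega_0$. Hence, for $(q',z)$ near $(q,z_0)$, the only ray from $q'$ to $x_+(q',z)$ is $\beta(\lambda)=\exp_{q'}(\lambda W)$, and $z$ is regular for $q'$.

Put $\Gamma=\frac12g(W,W)$. The first variation formula gives
$$
d_x\Gamma=g(\dot\beta(1),\cdot),\qquad d_{q'}\Gamma=-g(\dot\beta(0),\cdot).
$$
Since $g(\dot\beta(1),\partial_s\mu_+)<0$, the equation $\Gamma(q',\mu_+(s,z))=0$ has a unique local solution $s$, which is smooth in $(q',z)$. The continuous function $f_+$ solves this equation, so it is that solution. This proves (a).

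Differentiating the equation in $z$ gives the front condition. Differentiating it in $q'$ gives
$$
d_qf_+=\frac{g(\dot\beta(0),\cdot)}{g(\dot\beta(1),\partial_s\mu_+)},
$$
which is (c). Finally, $z\mapsto W(q,x_+(q,z))$ is an immersion into the null cone at $q$, which has dimension $n$. It is thus a local diffeomorphism, and $v_+(q,\cdot)$ is a submersion. $\square$

**Proof of Lemma 4.3.** (a) Let $\beta_z$ be the ray of $\eta(q,z)$. Choose $z\in Z$ with $x_+(q,z)\ne q'$, and then $z'\in Z$ with $\beta_{z'}\ne\beta_z$. Both rays contain $q$ and $q'$. Suppose that $q'\le q$ fails. Then $q'$ lies strictly between $q$ and $x_+(q,z)$ on $\beta_z$. Follow $\beta_{z'}$ from $q$ to $q'$, and then follow $\beta_z$ to $x_+(q,z)$. This causal curve has a corner, contrary to (C2).

(b) Choose a nonempty open set of indices that are regular for both points and on which the two functions agree. The directions $\eta(q,z)$ and $\eta(q',z)$ are both normal to the hypersurface $z\mapsto x_+(q,z)$, so they coincide. Part (a) gives $q'\le q$ and $q\le q'$. $\square$

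**Proof of Lemma 4.4.** Fix $y\in B$ and put $x=\tilde x_-(\tilde q,y)$. Let $\xi\in L_x$ be the direction of a ray from $x$ to $\tilde q$ in $\tilde{\mathcal M}$. If $x=\tilde q$, take any direction. Then $(\xi,\eta(q,z))\in\tilde R=R$ for all $z\in Z$.

Apply Lemma 4.1 in $\mathcal M$ to the constant front $\xi$ and the front $\eta(q,\cdot)$. We obtain a point $q'$ that lies on the rays of $\eta(q,z)$ for $z$ in a nonempty open set, with $x\le q'\le x_+(q,z)$. Lemma 4.3(a) gives $q'\le q$. Hence $x\le q$ in $\mathcal M$, which is the claimed inequality. $\square$

### 4.2. Reconstruction from the single scattering term

Assume that $A^\circ=\tilde A^\circ$, and identify $D$ with $\tilde D$ by $\Phi$. The two media then have the same rays and the same orbits of momenta in $D$. This identification agrees with the given one on the parts of the open tubes that lie in $D_\varepsilon$.

For $q\in D_\varepsilon$, call $(q,y,z)$ *admissible* if $y$ and $z$ are regular for $q$, the points $x_-(q,y)$ and $x_+(q,z)$ lie in $D_\varepsilon$, and $v_-(q,y)\neq v_+(q,z)$. The two points lie in $D_\varepsilon$ when $y$ and $z$ are near $0$. By Lemma 4.2, the admissible triples form an open set, and every $q\in D_\varepsilon$ occurs in one. For fixed $q$, the corresponding pairs $(v_-,v_+)$ contain a product of nonempty open subsets of $L_q$.

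**Lemma 4.5.** *Let $(q,y,z)$ be admissible, and let $p$ be a momentum with direction $\xi=\xi(q,y)$. Let $(s,v,r)\in\Lambda_\xi$ describe the broken ray from $x_-(q,y)$ through $q$ to $x_+(q,z)$, and put $p'=\varphi_sp$.*

*(a) If $A=\tilde A$, then $P(p',v)=\tilde P(p',v)$.*

*(b) If $\Phi$ preserves $t$ and $dv$, then the amplitudes (3.3) satisfy $\rho(s,v,r)=\tilde\rho(s,v,r)$.*

**Proof.** We first show that $(s,v,r)$ is the only preimage of $\eta=\eta(q,z)$ under $F_\xi$. Another preimage would give a point $q'\neq q$ that lies on both rays, with $x_-\le q'\le x_+$.

If $q'$ precedes $q$, follow the incoming ray from $x_-$ to $q'$ and then the outgoing ray to $q$. This causal curve reaches $q$ with direction $v_+\neq v_-$, which contradicts (C2) and the regularity of $y$. If $q'$ follows $q$, the time-reversed argument contradicts the regularity of $z$. In $\tilde{\mathcal M}$, any such point $q'$ would lie in $\tilde D$, so the same uniqueness holds there. Also, $\eta$ is not on the orbit of $\xi$, since $v_-\ne v_+$.

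(a) By Theorem 2.1, $\alpha_0(p)+\alpha_1(p)$ is the restriction of $\alpha(p)$ to the momenta whose directions lie in $S(\xi)$. Above $U_+$, it is therefore the same for both media. Its support is the union of the forward orbit of $p$ and the image of (3.2). This support contains exactly one momentum with direction $\eta$, namely $\varphi_rP(p',v)$. Following that momentum back to $q$ proves (a).

(b) By Lemma 4.2(a), all parameters near $(s,v,r)$ also describe admissible triples. Thus $F_\xi^{-1}(F_\xi(V))=V$ for every small open neighborhood $V$ of $(s,v,r)$. The set $F_\xi(V)\subset LU_+$ is Borel, has Lebesgue measure zero, and misses the orbit of $\xi$. Theorem 2.1 gives
$$
\int_V\rho\,ds\,dv\,dr=\alpha^\circ(p)\big(F_\xi(V)\big)=\tilde\alpha^\circ(p)\big(F_\xi(V)\big)=\int_V\tilde\rho\,ds\,dv\,dr .
$$
Since the amplitudes are continuous, (b) follows. $\square$

**Proof of Theorem 2.3.** Fix $q\in D$. Let $\zeta'$ and $\zeta$ be momenta at $q$ whose directions are the vectors $v_-$ and $v_+$ of an admissible triple. With $p'=\lambda'\zeta'$ and $p=\lambda\zeta$, equation (2.4) becomes
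$$
\frac1\lambda=\frac{\zeta(w)}{\zeta'(w)}\,\frac1{\lambda'}+\frac{g^{-1}(\zeta,\zeta')}{\zeta'(w)} .\tag{4.5}
$$
By Lemma 4.5(a), the two media give the same $\lambda$ for every $\lambda'>0$. Both coefficients in (4.5) are therefore the same for the two media.

The first coefficient gives
$$
\frac{\zeta(\tilde w)}{\zeta(w)}=\frac{\zeta'(\tilde w)}{\zeta'(w)} .
$$
The momenta $\zeta$ and $\zeta'$ vary independently in open subsets of the null cone, so this ratio is a constant $c>0$. Such an open subset spans $T_q^*\mathcal M$, and hence $\tilde w=cw$.

The metrics are conformal and the velocities have unit length, so $\tilde g^{-1}=c^2g^{-1}$ at $q$. The second coefficient in (4.5) is thus multiplied by $c$ in the second medium. It is nonzero because $v_-\ne v_+$. Hence $c=1$. $\square$

**Proof of Theorem 2.4.** Choose $o_\pm\in\Omega_\pm$. Let $\mu_\pm$ be the curves $[-T,T]\times\{o_\pm\}$, and use vertical lines for the tubes. Condition (2.2) holds. If $d$ denotes the distance on $M$, the diamond is
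$$
D=\{(t,x):\ d(x,o_-)-T<t<T-d(x,o_+)\},
$$
and it exhausts $\mathcal M$ as $T\to\infty$.

By (4.2), the point $(\tilde t,\tilde x)=\Phi(t,x)$ satisfies
$$
\tilde t+\tilde d(\tilde x,z)=t+d(x,z)\qquad\text{for }z\text{ near }o_+ .
$$
By Lemma 4.3(b), applied with $T$ large, this property determines $(\tilde t,\tilde x)$. The maps for different $T$ therefore define a single conformal diffeomorphism $\Phi:\mathcal M\to\tilde{\mathcal M}$, which commutes with time translations.

Thus $\Phi_*\partial_t=\partial_t$. Since $\partial_t$ has unit length for both metrics, $\Phi$ is an isometry. It then preserves the dual form $dt$. As it fixes the line above $o_+$, we have $\Phi(t,x)=(t,\Psi(x))$ for an isometry $\Psi$. This isometry is the identity near $o_\pm$, and hence on the connected sets $\Omega_\pm$.

Identify $M$ with $\tilde M$ by $\Psi$. Put $\delta=\sigma-\tilde\sigma$ and $\ell=\ln(k/\tilde k)$. Fix $x_0\in M$. Choose small open sets of points $x$ near $x_0$, $y\in\Omega_-$ and $z\in\Omega_+$ such that all the triples $((0,x),y,z)$ are admissible. The two legs project onto minimizing geodesics from $y$ to $x$ and from $x$ to $z$. Let $v'$ and $v$ be their unit velocities at $x$. We may arrange that $v'\neq\pm v$.

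Let $\Delta_-$ and $\Delta_+$ be the integrals of $\delta$ along the two geodesics. Lemma 4.5(b) gives
$$
\ell(x,v'\cdot v)=\Delta_-+\Delta_+ .\tag{4.6}
$$
Fixing $z$ in (4.6) shows that $\Delta_-$ is a smooth function of $(x,v')$ on an open subset of $SM$. In the same way, $\Delta_+$ is a smooth function of $(x,v)$. Moving $x$ along the incoming geodesic gives
$$
X_h\Delta_-(x,v')=\delta(x).\tag{4.7}
$$

Suppose first that $n\ge3$. Choose a unit vector $e$ orthogonal to $v$ and $v'$, and rotate $v$ and $v'$ toward $e$ through angles $\theta$ and $\theta'$. The mixed derivative of (4.6) at $\theta=\theta'=0$ gives $\partial_\lambda\ell(x,v'\cdot v)=0$. Hence, locally, $\Delta_-=c_0(x)$. By (4.7), $dc_0(v')=\delta(x)$ for an open set of unit vectors $v'$. Such a set lies in no affine hyperplane, so $\delta(x)=0$.

Suppose now that $n=2$. Let $\theta'$ and $\theta$ be the angles of $v'$ and $v$ in a local orthonormal frame. The left side of (4.6) depends on them only through $\theta-\theta'$, and its mixed derivative vanishes. Hence $\partial_{\theta'}^2\Delta_-=0$, and locally
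$$
\Delta_-=c_0(x)+c_1(x)\theta' .
$$
The function $X_h\theta'$ is linear in $v'$, since it is given by the connection form of the frame. Thus (4.7) expresses the constant $\delta(x)$ as a linear combination of $\cos\theta'$, $\sin\theta'$, $\theta'\cos\theta'$ and $\theta'\sin\theta'$ on an interval. These four functions and the constant $1$ are linearly independent there, so $\delta(x)=0$.

Since $x_0$ was arbitrary, $\sigma=\tilde\sigma$ on $M$. The right side of (4.6) therefore vanishes. For each $x$, the values of $v'\cdot v$ fill an open interval, on which $k(x,\cdot)=\tilde k(x,\cdot)$. The last assertion follows by analytic continuation. $\square$
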